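\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathfrak F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\agl}{\widehat{\mathfrak{gl}}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}

\begin{document}

\title{Iwahori and metaplectic ice and level-rank duality for quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

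\begin{abstract}
Brubaker, Buciumas, Bump and Gustafsson proved that the row transfer matrix of Iwahori ice, or of metaplectic ice, is a half-vertex operator on the level one $q$-Fock space. We show that this is the $\mathfrak{gl}(1)$ case of a theorem on quantum affine general linear superalgebras. For lattice models with any number of colors and supercolors of either parity, the row transfer matrices give the $L$-operators of $U_q(\agl(m_0|m_1))$ at level $n_0-n_1$ and of $U_{-1/q}(\agl(n_0|n_1))$ at level $m_0-m_1$. The two families commute up to a scalar. The method also yields a duality for parahoric Whittaker functions on metaplectic covers. Finally, for $m\geq2$ we prove that the conjectured action of $U_q(\asl(m|1))$ on the level one Fock space cannot exist if it is to respect the natural gradings.
\end{abstract}

\maketitle

\section{Introduction}

Several kinds of $p$-adic Whittaker functions on $\mathrm{GL}_r$ are partition functions of solvable lattice models. Colored paths account for vectors fixed by an Iwahori subgroup \cite{Iwahori}. Paths carrying a second attribute, the supercolor, account for the many Whittaker models on a metaplectic cover, and the models of \cite{Metahori} have paths of both kinds.

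In \cite{Duality}, Brubaker, Buciumas, Bump and Gustafsson put the models with only one kind of path into a single family. They deduced a duality between spherical metaplectic and non-metaplectic Iwahori Whittaker functions. Extending \cite{Vertex}, they also proved that on an infinite row the transfer matrix is the exponential of a Hamiltonian on the $q$-Fock space of Kashiwara, Miwa and Stern \cite{KMS}. This is \cite[Theorem~G]{Duality}.

That theorem recovers from the lattice a Heisenberg algebra, in other words $U_q(\agl(1))$. Our main result, Theorem~\ref{thm:fock}, recovers every quantum affine general linear superalgebra at every integer level. We allow many colors and many supercolors, each even or odd, and we let the spins at the two ends of the row vary. The transfer matrices with colors at both ends then satisfy the centrally extended relations of Reshetikhin and Semenov-Tian-Shansky \cite{RS}, and so do those with supercolors at both ends. The level of each algebra is the signed number of spins belonging to the other. Thus the exchange of colors and supercolors behind Iwahori-metaplectic duality is an instance of level-rank duality.

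We also address two questions raised in \cite{Duality}.
\begin{itemize}
\item Section~4.2 there asks for a duality that exchanges the Whittaker model with the parahoric fixed vector when both are nontrivial. We give one in Theorem~\ref{thm:duality}.
\item Section~2.3 there ends with the conjecture that the Fock space of \cite{KMS} is a module for $U_q(\asl(1|m))$. Theorem~\ref{thm:nogo} disproves this for graded actions. By Theorem~\ref{thm:fock}, a level one action does exist once bosonic columns are added.
\end{itemize}

We now describe the closest earlier work. Level-rank duality on fermionic Fock space is due to Frenkel \cite{Frenkel}, and free field realizations of $\agl(m_0|m_1)$ by fermions and bosons are studied in \cite{KW}. In the quantum case without odd spins, the higher level Fock spaces come from \cite{JMMO}. Takemura and Uglov \cite{TU,Uglov} built them from $q$-wedges and obtained the two commuting actions in Chevalley generators. In that case our contribution is the lattice formula for the whole $L$-operator. Level one modules of quantum affine superalgebras were constructed by bosonization in \cite{KSU}. Hardt \cite{Hardt} studied other Hamiltonians for lattice models, and Buciumas \cite{Buciumas} identified the finite wedge spaces of \cite{KMS} with spherical Gelfand--Graev modules.

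On the side of Whittaker functions, Venkateswaran \cite{Ven} proved the duality between spherical metaplectic and non-metaplectic parahoric functions conjectured in \cite{Duality}. Gustafsson and Westerlund \cite{GW} proved a Gamma-Delta duality for the whole family of \cite{Duality}. Both results concern models with one kind of path. Symmetrization formulas and color merging for related models appear in \cite{BW,ABW}.

Our main tool is a gauge transformation that makes every empty column trivial and every occupied column block triangular. The block that disappears consists exactly of the $q$-wedge relations. The idea of triangularizing local weights by a gauge transformation goes back to Baxter \cite{Baxter}.

\section{Statement of results}

Fix $q\in\CC^\times$, not a root of unity, and put
\[
p=-q^{-1},\qquad \xi=q-q^{-1}=p-p^{-1}.
\]
A \emph{spin} is one of $m$ \emph{colors} $a,b,c\in\{0,\dots,m-1\}$ or one of $n$ \emph{supercolors} $h,i,j\in\{0,\dots,n-1\}$. The two sets are regarded as disjoint. Choose complex numbers $\alpha_{ab}$ and $\beta_{ij}$ with
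\[
\alpha_{ab}\alpha_{ba}=1\ \ (a\ne b),\qquad \beta_{ij}\beta_{ji}=1\ \ (i\ne j),\qquad
\alpha_a:=\alpha_{aa}\in\{q,p\},\qquad \beta_i:=\beta_{ii}\in\{q,p\}.
\]
A color is \emph{even} if $\alpha_a=q$, a supercolor is \emph{even} if $\beta_i=p$, and all other spins are \emph{odd}. Let $m_0,m_1$ count the even and odd colors, and let $n_0,n_1$ count the even and odd supercolors. The model is \emph{even} if $m_1=n_1=0$. The off-diagonal parameters form a Drinfeld twist, and the model is \emph{untwisted} if they all equal $1$.

Columns are indexed by $k\in\Z$, increasing to the left. Writing
\[
k=a_k+m\,i_k+mn\,t_k\qquad(t_k\in\Z)
\]
assigns to each column a color and a supercolor, and we call $(a_k,i_k)$ its \emph{type}. The column is \emph{fermionic} if $\alpha_{a_k}\neq\beta_{i_k}$ and \emph{bosonic} otherwise. Each horizontal edge carries a spin. Each vertical edge carries an occupation number, which must be $0$ or $1$ in a fermionic column. There are two kinds of rows, $T$ and $T'$, whose vertices are listed in Table~\ref{tab:weights}.

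\begin{table}[ht]
\caption{Vertices in a row with parameter $z$, at a column $k$ with $(a_k,i_k,t_k)=(b,h,t)$ and top occupation number $N$. The color $a$ and the supercolor $i$ are arbitrary, and $[N]=(\alpha_b^N-\alpha_b^{-N})/\xi$.}
\label{tab:weights}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|cc||c|c||c|c|}
\hline
\multicolumn{2}{|c||}{spins}&\multicolumn{2}{c||}{row $T$}&\multicolumn{2}{c|}{row $T'$}\\
left&right&bottom&weight&bottom&weight\\\hline
$a$&$a$&$N$&$\alpha_{ab}^N$&$N$&$\alpha_{ba}^N$\\
$i$&$i$&$N$&$\beta_{ih}^N$&$N$&$\beta_{hi}^N$\\
$b$&$h$&$N+1$&$\xi\alpha_b^Nz^{-t}$&$N-1$&$[N]z^t$\\
$h$&$b$&$N-1$&$[N]z^t$&$N+1$&$\xi\alpha_b^Nz^{-t}$\\\hline
\end{tabular}
\end{table}

The even models with $n=1$ are the family of \cite{Duality}, and the even models with general $n$ include those of \cite{Metahori}. See Section~\ref{sec:special}.

\subsection{Results for finite systems}

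A \emph{finite configuration} is a finitely supported function $\mu\colon\Z\to\Z_{\geq0}$ with $\mu_k\leq1$ in fermionic columns. Given spins $\epsilon,\epsilon'$, at most one state of a row has top $\mu$, bottom $\nu$, spin $\epsilon$ far to the left and spin $\epsilon'$ far to the right. Let $\langle\nu|T_{\epsilon\epsilon'}(z)|\mu\rangle$ be its weight, or $0$ if there is none, and similarly for $T'$. Listing the colors first, we write
\[
T(z)=\begin{pmatrix}A(z)&C(z)\\B(z)&D(z)\end{pmatrix},\qquad
T'(z)=\begin{pmatrix}A'(z)&B'(z)\\C'(z)&D'(z)\end{pmatrix}.
\]
So $B$ and $B'$ remove a particle, while $C$ and $C'$ add one. Let $V$ and $\bar V$ have bases $v_a$ and $\bar v_i$ indexed by the colors and the supercolors. We assemble the diagonal blocks into the maps
\begin{align*}
\bD(\omega\otimes\bar v_j)&=\textstyle\sum_i\bar v_i\otimes D_{ij}\omega,&
\bD'(\bar v_i\otimes\omega)&=\textstyle\sum_jD'_{ij}\omega\otimes\bar v_j,\\
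\bA'(\omega\otimes v_b)&=\textstyle\sum_av_a\otimes A'_{ab}\omega,&
\bA(v_a\otimes\omega)&=\textstyle\sum_bA_{ab}\omega\otimes v_b.
\end{align*}

With $\one(\cdot)$ denoting an indicator, the Perk--Schultz R-matrices \cite{PS} of $V$ and $\bar V$ are
\begin{equation}\label{eq:RS}
\begin{aligned}
R(y)(v_a\otimes v_b)&=\alpha_{ab}\,v_b\otimes v_a+\xi\Bigl(\frac1{1-y}-\one(a\leq b)\Bigr)v_a\otimes v_b,\\
S(y)(\bar v_i\otimes\bar v_j)&=\beta_{ji}\,\bar v_j\otimes\bar v_i+\xi\Bigl(\frac1{1-y}-\one(i\leq j)\Bigr)\bar v_i\otimes\bar v_j.
\end{aligned}
\end{equation}
A subscript $s$ on $R$, $S$ or a boldface map means that it acts in tensor factors $s$ and $s+1$.

Let $U=V\otimes\bar V\otimes\CC[x^{\pm1}]$, with basis $u_k=v_{a_k}\otimes\bar v_{i_k}\,x^{t_k}$. We view $U^{\otimes r}$ as the Laurent polynomials in $x_1,\dots,x_r$ with values in $V^{\otimes r}\otimes\bar V^{\otimes r}$. The \emph{wedge algebra} $\Lambda$ is the quotient of the tensor algebra of $U$ by the elements
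\begin{equation}\label{eq:rel}
\rel(f)=R(x_1/x_2)f(x_2,x_1)-S(x_1/x_2)f(x_1,x_2),\qquad f\in U^{\otimes2}.
\end{equation}
The poles at $x_1=x_2$ cancel. For even untwisted models this is, up to conventions, the algebra of \cite{TU,Uglov}, but our proofs do not use that fact. Let $u_\mu\in\Lambda$ be the product of the $u_k^{\mu_k}$ in decreasing order of $k$.

\begin{maintheorem}\label{thm:wedge}
The $u_\mu$ form a basis of $\Lambda$. If $|\mu\rangle$ is identified with $u_\mu$, then in degree $r$ the diagonal blocks are induced from $U^{\otimes r}$ by
\begin{equation}\label{eq:products}
\begin{aligned}
\bD(z)&=S_1(z/x_1)\cdots S_r(z/x_r),&\bD'(z)&=S_r(x_r/z)\cdots S_1(x_1/z),\\
\bA'(z)&=R_1(z/x_1)\cdots R_r(z/x_r),&\bA(z)&=R_r(x_r/z)\cdots R_1(x_1/z),
\end{aligned}
\end{equation}
where each factor is expanded as a power series in its argument. The block $B$ is induced by \eqref{eq:B} below, and
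\begin{equation}\label{eq:C}
C_{aj}(z)\,\omega=\xi\sum_{k:\,a_k=a}z^{-t_k}\,u_k\cdot D_{i_kj}(z)\,\omega .
\end{equation}
\end{maintheorem}

In \eqref{eq:C}, each matrix coefficient of the sum over $k\leq K$ is constant for large $K$.

\subsection{Applications to $p$-adic Whittaker functions}

Suppose that $\mu$ has $r$ particles. Let $\theta$ be an $r$-tuple of supercolors and $\sigma$ an $r$-tuple of colors. The system with $r$ rows, left boundary $\theta$, right boundary $\sigma$, top $\mu$ and empty bottom has partition function
\[
Z_{\theta,\sigma}(\z;\mu)=\langle0|B_{\theta_r\sigma_r}(z_r)\cdots B_{\theta_1\sigma_1}(z_1)|\mu\rangle.
\]
Define $Z'_{\sigma,\theta}$ in the same way from $B'$.

For the even untwisted model we denote $Z$ by $\mathcal W^{m|n}_{\theta,\sigma}(\z;\mu;q)$. This is a Laurent polynomial in $\z$ and $q$. By Proposition~\ref{prop:whittaker}, up to an explicit monomial it gives the values of parahoric Whittaker functions on the $n$-fold cover of $\mathrm{GL}_r$, for Levi subgroups with at most $m$ blocks. Here $\theta$ labels the Whittaker functional, $\sigma$ the fixed vector and $\mu$ the group element. Let $w_0$ denote reversal of $r$-tuples.

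\begin{maintheorem}\label{thm:duality}
For every model in the family, $Z_{\theta,\sigma}(\z;\mu)=Z'_{w_0\sigma,w_0\theta}(w_0\z;\mu)$. Moreover
\begin{equation}\label{eq:selfdual}
\mathcal W^{m|n}_{\theta,\sigma}(\z;\mu;q)=\mathcal W^{n|m}_{w_0\sigma,w_0\theta}(w_0\z;\mu^\dagger;-q^{-1}),
\end{equation}
where $\mu^\dagger$ is obtained by moving the particle in column $a+mi+mnt$ to column $i+na+mnt$.
\end{maintheorem}

For $m=1$ the left side is spherical and the right side is non-metaplectic, which is the situation of \cite[Theorems~D and~E]{Duality} and of \cite{Ven}. As in those papers, the duality formally inverts the residue cardinality $q^2$.

\subsection{Results for infinite systems}

The \emph{vacuum} $o$ has $o_k=0$ for $k\geq0$. For $k<0$ it has $o_k=1$ in fermionic columns and $o_k=-1$ in bosonic columns. The \emph{Fock space} $\F$ has as a basis the functions $\mu\colon\Z\to\Z$ that agree with $o$ almost everywhere and satisfy
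\[
\mu_k\in\{0,1\}\ \text{ if $k$ is fermionic},\qquad \mu_k<0\iff k<0\ \text{ if $k$ is bosonic}.
\]
For even models, $\F$ is the space of semi-infinite wedges.

We define $A,A',D,D'$ on $\F$ by Table~\ref{tab:weights}, with top and bottom boundaries in this basis. The weight in each column $k<0$ is divided by the weight with which the right boundary spin passes straight through occupation number $o_k$. Almost all factors then equal $1$. Put
\[
\gamma=\prod_a\alpha_a^2=p^{-2(m_0-m_1)},\qquad
\bar\gamma=\prod_i\beta_i^2=q^{-2(n_0-n_1)},\qquad
G(y)=1-\frac{\xi^2y}{(1-y)^2}.
\]

\begin{maintheorem}\label{thm:fock}
On $\F$, the transfer matrices with supercolored ends satisfy
\begin{align}
S_1(w/z)\,\bD_2(w)\,\bD_1(z)&=\bD_2(z)\,\bD_1(w)\,S_2(w/z),\label{eq:DD}\\
\bD'_1(w)\,\bD'_2(z)\,S_1(w/z)&=S_2(w/z)\,\bD'_1(z)\,\bD'_2(w),\label{eq:DpDp}\\
\bD_1(w)\,S_2(\gamma w/z)\,\bD'_1(z)&=\bD'_2(z)\,S_1(w/z)\,\bD_2(w).\label{eq:DDp}
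\end{align}
Those with colored ends satisfy the same relations, with $(\bA',\bA,R,\bar\gamma)$ in place of $(\bD,\bD',S,\gamma)$. Thus $\F$ is a module for $U_p(\agl(n_0|n_1))$ of level $m_0-m_1$, and for $U_q(\agl(m_0|m_1))$ of level $n_0-n_1$. The entries of $D$ commute with those of $A'$, the entries of $D'$ commute with those of $A$, and
\begin{equation}\label{eq:local}
\begin{aligned}
D_{ij}(w)A_{ab}(z)&=G(w/z)\,A_{ab}(z)D_{ij}(w),\\
A'_{ab}(w)D'_{ij}(z)&=G(w/z)\,D'_{ij}(z)A'_{ab}(w).
\end{aligned}
\end{equation}
\end{maintheorem}

Relations \eqref{eq:DD} and \eqref{eq:DpDp} are read after multiplication by $z-w$. Relations \eqref{eq:DDp} and \eqref{eq:local} are identities of power series in $w$ and $z^{-1}$.

To explain the statement about modules, note that the constant terms of $D$ and $D'$ are triangular with invertible diagonal entries. So we may put $\bL^+=\bD$ and $\bL^-=(\bD')^{-1}$, and these have constant terms of opposite triangularity. The relations become
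\begin{align*}
S_1(w/z)\,\bL^\pm_2(w)\,\bL^\pm_1(z)&=\bL^\pm_2(z)\,\bL^\pm_1(w)\,S_2(w/z),\\
S_1(w/z)\,\bL^+_2(w)\,\bL^-_1(z)&=\bL^-_2(z)\,\bL^+_1(w)\,S_2(p^{-2\ell}w/z),\qquad \ell=m_0-m_1.
\end{align*}
This is the R-matrix presentation \cite{RS,DF,Zhang} at level $\ell$, for our twist and scalar normalization of $S$, with the Koszul signs absorbed into $S$. We take it as the definition of $U_p(\agl(n_0|n_1))$.

For an even model with $n=1$, the matrix $D$ has a single entry and \eqref{eq:products} gives \cite[Theorem~G]{Duality}; see Remark~\ref{rem:G}. Already in this case Theorem~\ref{thm:fock} says more, since $A$ and $A'$ supply a level one action of $U_q(\agl(m))$.

Our last result concerns this level one space. Define the \emph{content} of $\mu$ to be the vector $\bigl(\sum_{a_k=a}(\mu_k-o_k)\bigr)_a\in\Z^m$, and its \emph{degree} to be $\sum_kt_k(\mu_k-o_k)$. Let $\mathsf K_i$, $\mathsf h_{i,k}$, $\mathsf X^\pm_{i,k}$ and the central element $\mathsf c^{1/2}$ be the Drinfeld generators of $U_q(\asl(m|1))$. We call an action on $\F$ \emph{graded} if
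\begin{itemize}
\item $\mathsf K_i$ preserves content and degree;
\item $\mathsf h_{i,k}$ preserves content and lowers degree by $k$;
\item $\mathsf X^\pm_{i,k}$ shifts content by a vector that does not depend on $k$.
\end{itemize}
The even generators have these properties in the known action of $U_q(\asl(m))$, where $\mathsf c$ acts by $q^{\pm1}$.

\begin{maintheorem}\label{thm:nogo}
Let $\F$ be the Fock space of an even model with $n=1$ and $m\geq2$. There is no graded action of $U_q(\asl(m|1))$ on $\F$ in which $\mathsf c^{1/2}$ is a scalar other than a root of unity. In particular, the action of \cite{KMS} has no graded extension to the superalgebra.
\end{maintheorem}

The conjecture in \cite{Duality} does not specify a compatibility condition, and we make no claim about actions that ignore the gradings. If one odd color is added, Theorem~\ref{thm:fock} gives a level one action of $U_q(\agl(m|1))$ on the tensor product of this space with a polynomial ring.

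\section{The lattice models and the wedge algebra}

\subsection{Specializations and symmetry}\label{sec:special}

Multiplying each vertex weight by $\Phi^{N'}$, where $N'$ is the bottom occupation number, only multiplies a row by $\Phi$ to the number of particles leaving it. The row parameter may also be recorded differently. In \cite{Duality,Metahori} a colored path collects a factor $z$ whenever it enters, from the left, a column of its own color. For $n=1$, a path from column $k$ to column $e$ then collects $z^{t_k-t_e}$, as it does here. With these two changes, the even models with $n=1$ become \cite[Table~1]{Duality}. Our color $a$ is their $c_{m-a}$, and our single supercolor is their uncolored edge.

\begin{remark}\label{rem:symmetry}
Interchange colors with supercolors, and $(\alpha,\beta)$ with $(\beta^{\mathrm t},\alpha^{\mathrm t})$. This exchanges $T$ with $T'$ and $R$ with $S$. It preserves the span of the relations \eqref{eq:rel}, as one sees by replacing $f$ with $-f(x_2,x_1)$. It also exchanges the first two digits of the column number. However, our proofs use only the following properties of the numbering, all of which survive the exchange:
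\begin{itemize}
\item $k$ is a linear function of $(a_k,i_k,t_k)$;
\item the columns are ordered first by $t_k$;
\item for fixed $t_k$, the number $k$ increases with $a_k$ and with $i_k$.
\end{itemize}
Hence every statement proved below implies its image under this symmetry.
\end{remark}

\subsection{R-matrices}

We have $R(y)=R+\xi/(1-y)$, where the constant matrix $R$ satisfies $R^2=1-\xi R$ and the braid relation \cite{PS}. The same is true of $S$. Consequently
\begin{equation}\label{eq:YBE}
R_1(y)R_2(yy')R_1(y')=R_2(y')R_1(yy')R_2(y),\qquad R(y)R(y^{-1})=G(y),
\end{equation}
and likewise for $S$, with the same scalar $G$.

Let $\y$ and $\y'$ be two orderings of a set of variables. Pass from $\y$ to $\y'$ by a shortest sequence of adjacent swaps. When neighbors $(y,y')$ in positions $s,s+1$ are swapped, apply $R_s(y'/y)$. By \eqref{eq:YBE} the composite does not depend on the sequence, and we denote it by $R[\y\to\y']$. Define $S[\y\to\y']$ similarly. With $\x=(x_1,\dots,x_r)$, the products for $\bD$ and $\bA$ in \eqref{eq:products} are $S[(\x,z)\to(z,\x)]$ and $R[(z,\x)\to(\x,z)]$.

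Let $\mathsf D_{ij}$ and $\mathsf A_{ab}$ be the components of these two products. They act on $U^{\otimes r}$ with rational coefficients. Define $\mathsf B_{ia}$, which lowers $r$ by one, by
\begin{equation}\label{eq:B}
\sum_{i,a}\bar v_i\otimes\mathsf B_{ia}f\otimes v_a=\sum_{\y}S[\y\to(z,\x)]\;R[\y\to(\x,z)]\,f(\y).
\end{equation}
Here $\x=(x_1,\dots,x_{r-1})$, and $\y$ runs over the $r$ ways of inserting $z$ into $\x$. The term with $z$ in position $s$ applies $\mathsf D$ to the first $s-1$ factors, evaluates the next at $z$, and applies $\mathsf A$ to the rest. Therefore
\[
M(f)=\begin{pmatrix}\mathsf Af&0\\\mathsf Bf&\mathsf Df\end{pmatrix}
\qquad\text{satisfies}\qquad M(f\otimes f')=M(f)M(f').
\]
Expand at $z=0$ or at $z=\infty$, and project to $\Lambda$. This gives two homomorphisms $M^+$ and $M^-$ from the tensor algebra to matrices over $\Lambda((z))$ and $\Lambda((z^{-1}))$ respectively.

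\begin{lemma}\label{lem:descend}
The homomorphisms $M^\pm$ factor through $\Lambda$.
\end{lemma}

\begin{proof}
Take $r=2$, and let a tilde denote the exchange of $x_1$ and $x_2$. The Yang--Baxter equation gives
\[
\mathsf D_{ij}\,S(x_1/x_2)=S(x_1/x_2)\,\tilde{\mathsf D}_{ij},\qquad
\mathsf A_{ab}\,R(x_1/x_2)=R(x_1/x_2)\,\tilde{\mathsf A}_{ab}.
\]
Also $\mathsf D_{ij}$ commutes with $R$, and $\mathsf A_{ab}$ commutes with $S$, because they act on different factors. Hence $\mathsf D_{ij}\rel(f)=\rel(\tilde{\mathsf D}_{ij}f)$ and $\mathsf A_{ab}\rel(f)=\rel(\mathsf A_{ab}f)$. In either expansion, every coefficient of these expressions is a relation.

For $F=\rel(f)$, the right side of \eqref{eq:B} is
\[
R(x/z)F(z,x)+S(z/x)F(x,z)=\bigl(R(x/z)R(z/x)-S(z/x)S(x/z)\bigr)f(x,z),
\]
which vanishes by \eqref{eq:YBE}.
\end{proof}

We shall need the relations in the basis $u_k$. Substituting $f=(v_{a_l}\otimes v_{a_k})(\bar v_{i_k}\otimes\bar v_{i_l})\,x_1^{t_l}x_2^{t_k}$ in \eqref{eq:rel} gives
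\begin{equation}\label{eq:relkl}
\rel(l,k)=\alpha_{a_la_k}u_ku_l-\beta_{i_li_k}u_lu_k-\xi\sum_{e\text{ of type }(a_l,i_k)}\bigl(\one(e\leq k)-\one(e\leq l)\bigr)u_eu_{k+l-e}.
\end{equation}
Indeed, the divided difference $(f-\tilde f)/(1-x_1/x_2)$ contributes $\one(t_e<t_k)-\one(t_e<t_l)$ to the last sum. The two indicators in \eqref{eq:RS} supply the terms with $t_e=t_k$ and with $t_e=t_l$.

\subsection{A gauge transformation}

Let $L_k(N)$ be the matrix over $\Lambda[z^{\pm1}]$ whose rows and columns are indexed by the left and right spins of a vertex in a row $T$, at column $k$ and with top occupation number $N$. Its entry is the weight in Table~\ref{tab:weights} times $u_k^{N'}$, where $N'$ is the bottom occupation number. In a fermionic column $\rel(k,k)$ gives $u_k^2=0$, so the inadmissible vertex contributes zero.

Put $\hat u_e=z^{-t_e}u_e$, and define $m\times n$ matrices $\psi^\pm_k$ and block matrices $\Psi_k^\pm$ by
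\[
(\psi_k^+)_{ai}=\xi\sum_{e\leq k}\hat u_e,\qquad
(\psi_k^-)_{ai}=-\xi\sum_{e>k}\hat u_e,\qquad
\Psi_k^\pm=\begin{pmatrix}1&\psi_k^\pm\\0&1\end{pmatrix},
\]
where $e$ runs over columns of type $(a,i)$. The two sums are the expansions at $z=0$ and $z=\infty$ of one rational function.

\begin{proposition}\label{prop:gauge}
For either sign and every admissible $N\geq0$,
\[
L_k(N)=\Psi_k^\pm\;M^\pm(u_k)^N\;(\Psi_{k-1}^\pm)^{-1}.
\]
\end{proposition}

\begin{proof}
Let $k$ have type $(b,h)$, and omit the sign. For $N=0$ the claim says that $\psi_k-\psi_{k-1}$ has the single nonzero entry $\xi\hat u_k$, in position $(b,h)$. This is clear.

For $N=1$, multiplying out $z^{-t_k}\Psi_k^{-1}L_k(1)\Psi_{k-1}$ gives the entries
\begin{align*}
(a,c)&:\quad \delta_{ac}\,\alpha_{ab}\,\hat u_k-\delta_{cb}\,(\psi_k)_{ah},\\
(i,c)&:\quad \delta_{ih}\delta_{cb},\\
(i,j)&:\quad \delta_{ij}\,\beta_{jh}\,\hat u_k+\delta_{ih}\,(\psi_{k-1})_{bj},\\
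(a,j)&:\quad \alpha_{ab}\,\hat u_k(\psi_k)_{aj}-\beta_{jh}\,(\psi_k)_{aj}\hat u_k-(\psi_k)_{ah}(\psi_{k-1})_{bj}.
\end{align*}
Summing geometric series, we find
\begin{align*}
-(\psi_k)_{ah}&=\xi\Bigl(\frac1{1-x/z}-\one(a\leq b)\Bigr)v_a\otimes\bar v_h\,(x/z)^{t_k},\\
(\psi_{k-1})_{bj}&=\xi\Bigl(\frac1{1-z/x}-\one(h\leq j)\Bigr)v_b\otimes\bar v_j\,(x/z)^{t_k}.
\end{align*}
By \eqref{eq:RS}, the first three entries are therefore $\mathsf A_{ac}\hat u_k$, $\mathsf B_{ic}\hat u_k$ and $\mathsf D_{ij}\hat u_k$.

In the fourth entry, the two indices of every monomial add up to $k+l$ for a column $l$ of type $(a,j)$. Collect the terms according to $l$. The monomials $u_eu_{k+l-e}$ of the last product have $l<e\leq k$ for the sign $+$, and $k<e\leq l$ for the sign $-$. By \eqref{eq:relkl}, the entry equals
\[
\xi\sum_{l\leq k}z^{-t_k-t_l}\rel(l,k)\qquad\text{or}\qquad-\xi\sum_{l>k}z^{-t_k-t_l}\rel(l,k)
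\]
respectively. Both vanish in $\Lambda$, which proves the case $N=1$.

It remains to check that $L_k(N+1)=L_k(1)L_k(0)^{-1}L_k(N)$ in a bosonic column. Outside the spins $b$ and $h$, all these matrices are diagonal and the identity is clear. On those two spins, put $\alpha=\alpha_b=\beta_h$ and $u=\hat u_k$. After the powers of $z$ are removed, the right side is
\[
\begin{pmatrix}\alpha u&0\\1&\alpha^{-1}u\end{pmatrix}
\begin{pmatrix}\alpha^Nu^N&\xi\alpha^Nu^{N+1}\\ [N]u^{N-1}&\alpha^Nu^N\end{pmatrix}.
\]
This is the second factor with $N+1$ in place of $N$, because $\alpha^N+\alpha^{-1}[N]=[N+1]$ and $\xi+\alpha^{-1}=\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wedge}}

Let $\mu$ be supported in $K'<k\leq K$. The entries of the product $L_K(\mu_K)\cdots L_{K'+1}(\mu_{K'+1})$ are the sums $\sum_\nu\langle\nu|T_{\epsilon\epsilon'}|\mu\rangle u_\nu$ over $\nu$ supported in the same interval. By Proposition~\ref{prop:gauge}, the product telescopes to
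\[
\Psi_KM(u_\mu)\Psi_{K'}^{-1}=
\begin{pmatrix}
\mathsf Au_\mu+\psi_K\mathsf Bu_\mu&\ \psi_K\mathsf Du_\mu-(\mathsf Au_\mu+\psi_K\mathsf Bu_\mu)\psi_{K'}\\
\mathsf Bu_\mu&\mathsf Du_\mu-(\mathsf Bu_\mu)\psi_{K'}
\end{pmatrix}.
\]
Take the sign $+$ and let $K'\to-\infty$, so that $\psi_{K'}^+\to0$ in the $z$-adic topology. The bottom row shows that $\mathsf Bu_\mu$ and $\mathsf Du_\mu$ are the lattice sums for $B$ and $D$. The upper right block gives \eqref{eq:C}. Next take the sign $-$ and let $K\to\infty$, so that $\psi_K^-\to0$ in the $z^{-1}$-adic topology. The upper left block shows that $\mathsf Au_\mu$ is the lattice sum for $A$. The formulas for $A'$ and $D'$ follow from Remark~\ref{rem:symmetry}.

We have not yet used that the $u_\mu$ form a basis, and we now prove it. For $l<k$, relation \eqref{eq:relkl} rewrites $u_lu_k$ in terms of lexicographically larger words whose letters lie between $l$ and $k$. So straightening terminates, and the $u_\mu$ span $\Lambda$.

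Suppose that $\sum c_\mu u_\mu=0$ is a nontrivial homogeneous relation of least degree. The degree is positive. Let $k$ be the largest column occupied in any of its terms, and apply the coefficient of $z^{t_k}$ in $\mathsf B_{i_ka_k}$, which acts on $\Lambda$ by Lemma~\ref{lem:descend}.

A contributing row removes particles at $k_1,\dots,k_s$ and adds particles at $e_1,\dots,e_{s-1}$, where $k\geq k_1>e_1>k_2>\dots>k_s$. The columns $k_d$ and $e_d$ share a color, and the columns $e_d$ and $k_{d+1}$ share a supercolor. Hence
\[
k=k_1-(e_1-k_2)-\dots-(e_{s-1}-k_s),
\]
which forces $s=1$ and $k_1=k$. So our operator kills the terms with $\mu_k=0$. From each other term it removes one particle at $k$, with a nonzero weight, since $q$ is not a root of unity. This produces a nontrivial relation of smaller degree, a contradiction.\qed

\section{Duality for finite systems}

Let $f_\mu\in U^{\otimes r}$ be the ordered tensor that lifts $u_\mu$. Write $\bar v_\theta$ and $v_\sigma$ for the tensor products of basis vectors indexed by $\theta$ and $\sigma$.

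\begin{proposition}
With $\y$ running over the $r!$ orderings of $z_1,\dots,z_r$,
\begin{equation}\label{eq:CS}
\sum_{\theta,\sigma}Z_{\theta,\sigma}(\z;\mu)\;v_{w_0\sigma}\otimes\bar v_\theta
=\sum_{\y}S[\y\to\z]\;R[\y\to w_0\z]\,f_\mu(\y).
\end{equation}
If $f_\mu$ is replaced by any $f\in U^{\otimes r}$, the right side depends only on the image of $f$ in $\Lambda$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:B} successively with $z=z_1,\dots,z_r$. Step $s$ chooses the position of $z_s$. It then moves $z_s$ to the front of the remaining variables using $S$, and to their back using $R$. No pair of variables is swapped twice, so the result is the right side of \eqref{eq:CS}, expanded in $\CC((z_r))\cdots((z_1))$. Rational functions embed in this field. The two claims now follow from Theorem~\ref{thm:wedge} and Lemma~\ref{lem:descend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
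The right side of \eqref{eq:CS} is unchanged when $R$ is exchanged with $S$ and $\z$ with $w_0\z$. By Remark~\ref{rem:symmetry} this proves the first claim.

For an even untwisted model, the exchanged data are those of the even untwisted model with $n$ colors, $m$ supercolors and parameter $p$. To obtain \eqref{eq:selfdual} we must also pass to the column numbering of that model. Two columns $l<k$ change order exactly when $t_l=t_k$, $i_l<i_k$ and $a_l>a_k$. For such a pair the sum in \eqref{eq:relkl} is zero, so $u_ku_l=u_lu_k$. The ordered tensors for the two numberings therefore have the same image in $\Lambda$.
\end{proof}

To interpret $\mathcal W$, we first remove the twist. Put
\[
\tau(\mathbf a,\mathbf i)=\prod_{s<s',\ a_s>a_{s'}}\alpha_{a_{s'}a_s}\prod_{s<s',\ i_s>i_{s'}}\beta_{i_si_{s'}}.
\]
The diagonal operator with these eigenvalues conjugates the untwisted $R_s$ and $S_s$ into the twisted ones. Let $\tau(\mu)$ be its eigenvalue on $f_\mu$. For an even model, \eqref{eq:CS} gives
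\begin{equation}\label{eq:twist}
Z_{\theta,\sigma}(\z;\mu)=\frac{\tau(w_0\sigma,\theta)}{\tau(\mu)}\,\mathcal W^{m|n}_{\theta,\sigma}(\z;\mu;q).
\end{equation}

Now consider the $n$-fold cover of $\mathrm{GL}_r$ used in \cite{Metahori,Duality}, over a local field of residue cardinality $q^2$. Its Gauss sums satisfy $\mathsf g(0)=-q^{-2}$, and $\mathsf g(i)\mathsf g(-i)=q^{-2}$ for $i\not\equiv0\bmod n$. We use the conventions of \cite[Section~3.5]{Duality}, and we specialize the even model by
\begin{equation}\label{eq:spec}
\alpha_{ab}=q\quad(a\leq b),\qquad\beta_{ij}=q\,\mathsf g(j-i).
\end{equation}
For $m=r$ and $\Phi=q^{-1}$, and with the row parameters recorded as in Section~\ref{sec:special}, these are the weights of \cite{Metahori}. Theorem~A of that paper states that the partition function equals $\z^\rho\phi_{\theta,w}(\z;g)$. Here $\phi_{\theta,w}$ is the metaplectic Iwahori Whittaker function and $\rho=(r-1,\dots,0)$. The permutation $w$ is the order of the $r$ distinct colors on the right boundary, and $g=\varpi^{-\lambda}w'$ is encoded by the top boundary $\mu\subset\Z_{\geq0}$.

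A standard parabolic subgroup $P$ with at most $m$ blocks gives a weakly increasing map $\pi$ from the $r$ colors to $m$ colors, whose nonempty fibers are the blocks. A coset $wW_P$ corresponds to the image $\sigma$ of the right boundary under $\pi$. The parahoric Whittaker function $\phi^P_{\theta,\sigma}$ is the sum of the $\phi_{\theta,w}$ over this coset. Let $\pi\mu$ be obtained by applying $\pi$ to the color of each particle.

\begin{proposition}\label{prop:whittaker}
If two particles of $\pi\mu$ lie in one column, then $\phi^P_{\theta,\sigma}(\z;g)=0$. Otherwise
\[
\z^{\rho-\theta}\,\phi^P_{\theta,\sigma}(\z;g)=q^{-r(r-1)/2}\,\frac{\tau(w_0\sigma,\theta)}{\tau(\pi\mu)}\,\mathcal W^{m|n}_{\theta,\sigma}(\z^n;\pi\mu;q),
\]
where $\tau$ is specialized by \eqref{eq:spec}.
\end{proposition}

\begin{proof}
In the convention of \cite{Metahori}, a colored path from column $k$ to column $e$ collects $z^{i_k-i_e+n(t_k-t_e)}$. A path from $k$ to the right boundary collects $z^{i_k+nt_k}$. Along a row, the supercolors in these exponents telescope to the left boundary spin. There are also $r(r-1)/2$ occupied bottom edges in every state. The cited theorem therefore reads
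\[
\z^\rho\phi_{\theta,w}(\z;g)=q^{-r(r-1)/2}\,\z^\theta Z_{\theta,\tilde\sigma}(\z^n;\mu),
\]
where $\tilde\sigma$ is the right boundary attached to $w$.

Under \eqref{eq:spec}, the vector $R(v_a\otimes v_b)$ equals $q\,v_b\otimes v_a-\xi\,v_a\otimes v_b$ if $a\leq b$, and $q^{-1}v_b\otimes v_a$ if $a\geq b$. Hence the map $v_a\mapsto v_{\pi(a)}$ intertwines the R-matrices. Apply it to \eqref{eq:CS}. The left side becomes the sum over the coset, and on the right $f_\mu$ becomes $f_{\pi\mu}$. This tensor vanishes in $\Lambda$ if a column is repeated. Otherwise we conclude by \eqref{eq:twist}.
\end{proof}

\section{Fock space operators}

We prove Theorem~\ref{thm:fock} in three steps. On finite configurations the relations hold without central terms. Passing to $\F$ changes them by a scalar matrix that does not depend on the state. We then compute that matrix on the vacuum.

In a row of $D$ or $D'$, call a maximal run of colored edges a \emph{segment}. In a row of $A$ or $A'$, use the same word for a maximal run of supercolored edges. The occupation number is raised at one end of a segment and lowered at the other. The lowering end is on the left for $D$ and $A'$, which we call \emph{right-moving}. It is on the right for $D'$ and $A$, which we call \emph{left-moving}.

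In the coefficient of $z^{\pm d}$, the lengths of the segments telescope. Their sum is $mnd+m(i-j)$ for the entry $(i,j)$ and $mnd+a-b$ for the entry $(a,b)$, so it is bounded in terms of $d$. An empty column cannot be lowered. In $\F$, a column $k<0$ with $\mu_k=o_k$ cannot be raised. Hence each coefficient of $A,A',D,D'$ is a well-defined operator on $\F$. The case $d=0$ shows that the constant terms are triangular with invertible diagonal entries.

\subsection{Level zero}

By the \emph{level zero relations} we mean all the relations of Theorem~\ref{thm:fock}, with $\gamma$, $\bar\gamma$ and $G$ replaced by $1$. For $K>0$, let $\Lambda_K$ have as a basis the finitely supported $\mu\colon\Z\to\Z$ such that $\mu_k\in\{0,1\}$ in fermionic columns, while in bosonic columns $\mu_k<0$ exactly when $-K\leq k<0$. Table~\ref{tab:weights}, with no normalization, defines $A,A',D,D'$ on $\Lambda_K$.

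\begin{lemma}\label{lem:zero}
The level zero relations hold on $\Lambda_K$.
\end{lemma}

\begin{proof}
They hold on $\Lambda$ by Theorem~\ref{thm:wedge}. Indeed, with $\gamma=1$, both sides of \eqref{eq:DD}, \eqref{eq:DpDp} and \eqref{eq:DDp} equal, respectively,
\[
S[(\x,z,w)\to(w,z,\x)],\qquad S[(z,w,\x)\to(\x,w,z)],\qquad S[(z,\x,w)\to(w,\x,z)].
\]
The same argument applies to $R$. The operators made from $R$ commute with those made from $S$.

Now allow arbitrary integers in the bosonic columns, keeping the support finite. Fix a finite set $I$ of bosonic columns, nonnegative values of $\mu$ outside $I$, and the difference $\nu-\mu$. Consider the $(\nu,\mu)$ entry of one coefficient of one relation. The segments have bounded length, so the patterns of segments that contribute belong to a finite set independent of $(\mu_k)_{k\in I}$. By Table~\ref{tab:weights}, the entry is a finite linear combination of exponential functions of $(\mu_k)_{k\in I}\in\Z^I$. It vanishes on $\Z_{\geq0}^I$, and hence identically.

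So the relations hold on this larger space. Since $[0]=0$, each condition $\mu_k\geq0$ defines an invariant subspace. Thus $\Lambda_K$ is a subquotient.
\end{proof}

\subsection{Passage to the Fock space}

Let $X$ and $Y$ be two of the matrices $A,A',D,D'$, with independent parameters. Assign them to the two factors of a tensor product of spin spaces, in either order. Then $XY$ is a matrix indexed by pairs of spins. Its entries are two-row partition functions, with $Y$ as the upper row. For a basis element $\mu$ of $\F$, let $\mu^K\in\Lambda_K$ be obtained by emptying all columns $k<-K$.

\begin{lemma}\label{lem:factor}
Fix basis elements $\mu,\nu$ of $\F$, and work modulo terms of degree greater than $d$ in the expansion variables of $X$ and $Y$. For all large $K$,
\[
\langle\nu^{2K}|XY|\mu^{2K}\rangle=\langle\nu|XY|\mu\rangle\;\Omega_{XY},
\]
where $\Omega_{XY}$ is a matrix of scalar series that depends on $K$ but not on $\mu$ or $\nu$. Unless $Y$ is right-moving and $X$ is left-moving, $\Omega_{XY}$ is a tensor product of two invertible constant diagonal matrices, one determined by $X$ and the other by $Y$.
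\end{lemma}

\begin{proof}
Each segment has bounded length and has a raising end. In the upper row, this end cannot lie in a column $-2K\leq k<0$ with $\mu_k=o_k$. So the upper row leaves unchanged all columns of this interval except those within a bounded distance of its ends. The same then holds for the lower row. For large $K$, no segment of either row comes near column $-K$.

Cut the system between the columns $-K$ and $-K-1$, and sum over the pair of spins on the cut. In $\F$ no segment reaches the cut either. So the left part is $\langle\nu|XY|\mu\rangle$ multiplied by the normalizing constants of the two spins on the cut. The right part does not involve $\mu$ or $\nu$. This proves the factorization.

The right part has equal top and bottom boundaries. Suppose that $Y$ is left-moving. A segment of $Y$ there would have its raising end at some $k<-2K$, and would lower an empty column further to the right. So $Y$ has no segment, and then $X$ has none. If both rows are right-moving, any segment would strictly decrease $\sum k\mu_k$, so again there are none. In these cases both spins pass straight through the right part, which gives the last claim.
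\end{proof}

\subsection{Vacuum expectations}

Let $E_{ij}$ be the matrix units on $\bar V$, and put
\[
D^{(1)}=\sum D_{ij}(w)\,E_{ij}\otimes1,\qquad D'^{(2)}=\sum D'_{ij}(z)\,1\otimes E_{ij},\qquad y=w/z.
\]
In components, \eqref{eq:DDp} reads
\begin{equation}\label{eq:crossed}
D^{(1)}D'^{(2)}\,\Sigma(\gamma y)=\Sigma(y)\,D'^{(2)}D^{(1)},
\end{equation}
where
\[
\Sigma(y)=\sum_{i,j}\beta_{ij}\,E_{ii}\otimes E_{jj}+\xi\sum_{i,j}\Bigl(\frac1{1-y}-\one(i\leq j)\Bigr)E_{ij}\otimes E_{ij}.
\]
The matrix $\Sigma(0)$ is triangular with diagonal entries $\beta_{ij}$, so $\Sigma(y)$ is invertible over $\CC[[y]]$.

\begin{lemma}\label{lem:vacuum}
We have $\langle o|D'^{(2)}D^{(1)}|o\rangle=1$ and $\langle o|A_{ab}(z)D_{ij}(w)|o\rangle=\delta_{ab}\delta_{ij}$. In the opposite order,
\[
\langle o|D^{(1)}D'^{(2)}|o\rangle=\Sigma(y)\,\Sigma(\gamma y)^{-1},\qquad
\langle o|D_{ij}(w)A_{ab}(z)|o\rangle=\delta_{ab}\delta_{ij}\,G(y).
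\]
\end{lemma}

\begin{proof}
In the vacuum, only the columns $e\geq0$ can be raised and only the columns $k<0$ can be lowered. A right-moving row on $o$ therefore has no segment, which gives the first two formulas. A left-moving row has at most one segment, running from some $e\geq0$ to some $k<0$. To return to $o$, the lower row must have a single segment with the same ends. The four vertices at these ends have total weight
\begin{equation}\label{eq:ends}
\xi^2\,o_k\,\alpha_{a_k}^{o_k-1}\,y^{t_e-t_k}.
\end{equation}

Consider $D_{ij}A_{ab}$. Here $e$ and $k$ share both color and supercolor. So $a=b$, $i=j$, and both columns have type $(b,j)$. In every other column one row carries $b$ and the other carries $j$, and the weights cancel against the normalization. At $k$ we divide \eqref{eq:ends} by $(\alpha_b\beta_j)^{o_k}$. For both kinds of column this leaves $-\xi^2y^{t_e-t_k}$. Summing over $t_e\geq0>t_k$ and adding the state without segments gives $G(y)$.

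Now consider $D^{(1)}D'^{(2)}$. Here $e$ has type $(a,i)$ and $k$ has type $(a,j)$ for some color $a$, and the state contributes to $E_{ij}\otimes E_{ij}$. Dividing \eqref{eq:ends} by the normalization $\beta_j^{2o_k}$ leaves $-\xi^2\alpha_a\beta_j^{-1}y^{t_e-t_k}$.

For every column $l<0$, fermionic or bosonic, we have
\[
\alpha_{a_l}^{2o_l}=\beta_{i_l}^{-2},\qquad \beta_{i_l}^{2o_l}=\alpha_{a_l}^{-2}.
\]
In a column $k<l<0$ both rows carry the color $a$, and both are normalized by the supercolor $j$. Such a column contributes a factor $\beta_{i_l}^{-2}$ if $a_l=a$, and a factor $\alpha_{a_l}^2$ if $i_l=j$. Put $P_j=\prod_{h>j}\beta_h^{-2}$. The product of these factors is
\[
(\gamma/\bar\gamma)^{-t_k-1}\,P_j\prod_{b>a}\alpha_b^2 .
\]
Since $\xi\alpha_a=\alpha_a^2-1$, the sum $\sum_a\xi\alpha_a\prod_{b>a}\alpha_b^2$ telescopes to $\gamma-1$. Put $\eta_j=\xi\beta_j^{-1}P_j=P_j-P_{j-1}$. Summing over $a$, $t_e$ and $t_k$, we obtain
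\[
\langle o|D^{(1)}D'^{(2)}|o\rangle=1+\frac{(1-\gamma)y}{(1-y)(1-\gamma y/\bar\gamma)}\sum_{i,j}\eta_j\,E_{ij}\otimes E_{ij}.
\]

Multiply this on the right by $\Sigma(\gamma y)$. As $P_{-1}=1/\bar\gamma$ and $P_{n-1}=1$, for each $j$ we have
\[
\eta_j\beta_j+\xi\sum_h\eta_h\Bigl(\frac1{1-\gamma y}-\one(h\leq j)\Bigr)
=\xi\Bigl(\frac{1-1/\bar\gamma}{1-\gamma y}+\frac1{\bar\gamma}\Bigr)
=\xi\,\frac{1-\gamma y/\bar\gamma}{1-\gamma y}.
\]
The product is therefore
\[
\Sigma(\gamma y)+\xi\Bigl(\frac1{1-y}-\frac1{1-\gamma y}\Bigr)\sum_{i,j}E_{ij}\otimes E_{ij}=\Sigma(y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fock}}

Fix $\mu,\nu$ and $d$. Choose $K$ so that Lemma~\ref{lem:factor} applies both to $(\mu,\nu)$ and to $(o,o)$. Apply that lemma to each side of the level zero relations, which hold on $\Lambda_{2K}$ by Lemma~\ref{lem:zero}.

In \eqref{eq:DD} and \eqref{eq:DpDp} the two rows are of the same kind. So $\Omega$ is the tensor square of a diagonal matrix. It commutes with $S(y)$ and cancels. For the pairs $(D,A')$ and $(D',A)$, the rows move in the same direction. The same diagonal matrix appears for both orders of the rows, and it cancels as well.

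The level zero form of \eqref{eq:crossed} becomes
\[
\langle\nu|D^{(1)}D'^{(2)}|\mu\rangle\,\Omega_{DD'}\,\Sigma(y)=\Sigma(y)\,\langle\nu|D'^{(2)}D^{(1)}|\mu\rangle\,\Omega_{D'D}.
\]
The matrices $\Omega_{DD'}$ and $\Sigma(y)$ are invertible. Hence
\[
\langle\nu|D^{(1)}D'^{(2)}|\mu\rangle=\Sigma(y)\,\langle\nu|D'^{(2)}D^{(1)}|\mu\rangle\,\Gamma
\]
for a matrix $\Gamma$ that does not depend on $\mu$ or $\nu$. Taking $\mu=\nu=o$ and using Lemma~\ref{lem:vacuum}, we find $\Gamma=\Sigma(\gamma y)^{-1}$. This proves \eqref{eq:crossed} up to degree $d$, and $d$ was arbitrary.

In the same way, the level zero relation $DA=AD$ becomes $\langle\nu|DA|\mu\rangle=\langle\nu|AD|\mu\rangle\,\Gamma'$, and Lemma~\ref{lem:vacuum} shows that $\Gamma'$ is the scalar $G(y)$. This is the first relation in \eqref{eq:local}. The remaining relations follow from Remark~\ref{rem:symmetry}.\qed

\begin{remark}\label{rem:G}
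Let us see how \cite[Theorem~G]{Duality} is contained in these results. Take an even model with $n=1$. For $l\equiv k\bmod m$, relation \eqref{eq:relkl} gives $u_lu_k=-u_ku_l$ by induction on $k-l$. For the other pairs $l<k$ it reads
\[
u_lu_k+q\,\alpha_{a_la_k}u_ku_l=(q^2-1)\sum_{l<e\leq k,\ e\equiv l}u_eu_{k+l-e}.
\]
Comparing this with the relation for $(l+m,k-m)$ and iterating gives the straightening rule of \cite[Section~6]{Duality}. Moreover $S(y)=p(1-q^2y)/(1-y)$, so \eqref{eq:products} becomes
\[
D(z)=p^r\exp\Bigl(\sum_{d\geq1}\frac{1-q^{2d}}d\,z^dJ_d\Bigr),\qquad J_d=x_1^{-d}+\dots+x_r^{-d}.
\]
Now wedge with the tail $u_{-K-1}\wedge u_{-K-2}\wedge\cdots$, which is killed by each $J_d$ and by wedging with any $u_l$ with $l<-K$. Divide by $p^K$ and restore $\Phi$. The result is the half-vertex operator formula, with the Hamiltonian written in its usual normalization, which includes the factor $1/d$.
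\end{remark}

\section{Superalgebra actions on the level one Fock space}

We recall those relations of the Drinfeld presentation of $U_q(\asl(m|1))$ that we need \cite{Yamane,KSU}. The Cartan matrix $(c_{ij})_{1\leq i,j\leq m}$ is tridiagonal, with $c_{i,i\pm1}=-1$, $c_{ii}=2$ for $i<m$, and $c_{mm}=0$. Write $[k]_q=(q^k-q^{-k})/\xi$, and abbreviate the odd generators by $\mathsf X^\pm_l=\mathsf X^\pm_{m,l}$. Then
\begin{align}
[\mathsf h_{i,k},\mathsf h_{j,l}]&=\delta_{k,-l}\,\frac{[kc_{ij}]_q}k\,\frac{\mathsf c^k-\mathsf c^{-k}}\xi,\label{eq:hh}\\
[\mathsf h_{i,k},\mathsf X^\pm_l]&=\pm\frac{[kc_{im}]_q}k\,\mathsf c^{\mp|k|/2}\,\mathsf X^\pm_{k+l},\label{eq:hX}\\
\mathsf X^+_k\mathsf X^-_l+\mathsf X^-_l\mathsf X^+_k&=\xi^{-1}\bigl(\mathsf c^{(k-l)/2}\varphi^+_{k+l}-\mathsf c^{(l-k)/2}\varphi^-_{k+l}\bigr),\label{eq:XX}
\end{align}
where $\sum_k\varphi^\pm_kz^{-k}=\mathsf K_m^{\pm1}\exp\bigl(\pm\xi\sum_{k>0}\mathsf h_{m,\pm k}z^{\mp k}\bigr)$. A Drinfeld twist changes only the coproduct, and the argument below is unaffected by $q\mapsto q^{-1}$. So it also covers the twisted algebras $U_q^\alpha(\asl(1|m))$ of \cite{Duality}.

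\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose that such an action exists. Let $\F_\lambda$ be the subspace of content $\lambda$. Its basis is indexed by $m$-tuples of partitions, one for each color. So it has a unique basis vector $|\lambda\rangle$ of least degree, and its graded dimension is a power of $y$ times $\prod_{k\geq1}(1-y^k)^{-m}$.

For $k>0$, the matrix $([kc_{ij}]_q)$ has determinant $-[k]_q^{m-1}[(m-1)k]_q$, which is nonzero because $m\geq2$. By \eqref{eq:hh} there are linear combinations $\partial_{j,k}$ of $\mathsf h_{1,k},\dots,\mathsf h_{m,k}$ with $[\partial_{j,k},\mathsf h_{i,-k}]=\delta_{ij}$. They kill $|\lambda\rangle$. Hence the polynomial ring in the $\mathsf h_{i,-k}$ acts freely on $|\lambda\rangle$, and $\partial_{j,k}$ acts as the partial derivative in $\mathsf h_{j,-k}$. Comparing graded dimensions gives
\[
\F_\lambda=\CC[\mathsf h_{i,-k}:1\leq i\leq m,\ k>0]\,|\lambda\rangle .
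\]

Let $j<m$. Then $\partial_{j,k}$ commutes with $\mathsf h_{m,-k}$, so by \eqref{eq:hh} and \eqref{eq:hX} it commutes with every $\mathsf X^\pm_l$. It therefore kills $\mathsf X^\pm_l|\lambda\rangle$. If $\mathsf X^\pm_l$ maps $\F_\lambda$ to $\F_{\lambda^\pm}$, it follows that
\[
\mathsf X^\pm_l|\lambda\rangle\in\CC[\mathsf h_{m,-1},\mathsf h_{m,-2},\dots]\,|\lambda^\pm\rangle .
\]
Since $c_{mm}=0$, the operators $\mathsf h_{m,-k}$ commute with all the odd generators $\mathsf X^\pm_l$. Also $\langle\lambda|\mathsf h_{m,-k}=0$ for reasons of degree. So only the constant term of the polynomial matters in the following products:
\begin{align*}
\langle\lambda|\mathsf X^+_k\mathsf X^-_{-l}|\lambda\rangle&=\langle\lambda|\mathsf X^+_k|\lambda^-\rangle\,\langle\lambda^-|\mathsf X^-_{-l}|\lambda\rangle,\\
\langle\lambda|\mathsf X^-_{-l}\mathsf X^+_k|\lambda\rangle&=\langle\lambda|\mathsf X^-_{-l}|\lambda^+\rangle\,\langle\lambda^+|\mathsf X^+_k|\lambda\rangle.
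\end{align*}
The sum of these expressions, regarded as a matrix indexed by $k,l\in\Z$, has rank at most $2$.

On the other hand, $\mathsf K_m|\lambda\rangle=\kappa|\lambda\rangle$ for some $\kappa\neq0$. By \eqref{eq:XX} the same matrix is diagonal, with entries $(\mathsf c^k\kappa-\mathsf c^{-k}\kappa^{-1})/\xi$. As $\mathsf c$ is not a root of unity, at most one of these entries vanishes. The rank is therefore infinite, a contradiction.
\end{proof}

\end{document}
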